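# Faster Monotone Min-Plus Product for Small Ranges and Thin Matrices, and Dynamic Range Mode in $O(n^{0.5916})$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Polak, Vassilevska Williams and Xu studied the min-plus product of an $n\times n^\beta$ matrix with an $n^\beta\times n$ row-monotone matrix of total range $O(n^{\beta+\eta})$. The best known exponent, $(1+\beta+\eta+\omega(1,\beta,1))/2$, comes from the later algorithm of Chi, Duan, Xie and Zhang. We improve it polynomially in two regimes. The first includes square matrices for every $0<\eta<3/4$. The second includes $\eta=1$ for every $0<\beta<0.172$. We do not improve the case $\beta=\eta=1$. We also improve the worst-case time for dynamic range mode from $O(n^{0.6524})$ to $O(n^{0.5916})$ per operation, using less space. All our algorithms are deterministic.

## 1. Introduction

The min-plus product is $(A\star B)_{ij}=\min_k(A_{ik}+B_{kj})$. An integer matrix $B$ is *monotone* if its rows are nondecreasing. The *range* of a row is its last entry minus its first. The *total range* of $B$ is the sum, over all rows, of one plus the range.

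Let $\mu(\beta,\eta)$ be the exponent of computing $A\star B$ deterministically, where

- $A$ is an arbitrary $n\times n^\beta$ matrix over $\mathbb Z\cup\{\infty\}$, and
- $B$ is a monotone $n^\beta\times n$ matrix of total range $O(n^{\beta+\eta})$.

This is the quantity $m(1,\beta,1,\eta)$ bounded by the main theorem of Gu et al. [GPVX], except that we take $B$ finite, as do [CDXZ, D, SY].

### 1.1 Previous results

**Monotone min-plus product.** The main theorem of [GPVX] gives $\mu(1,1)\le(12+\omega)/5$. Chi, Duan, Xie and Zhang [CDXZ] obtained the exponent $(3+\omega)/2$ with a randomized algorithm. Dürr [D] and Saha and Ye [SY] extended it to rectangular matrices, and Jin, Park, Saha and Xu [JPSX] derandomized the approach. For entries bounded by $O(n^\eta)$, the resulting exponent is

$$\min_{\pi\ge0}\ \max\{\,1+\beta+\eta-\pi,\ \ \pi+\omega(1,\beta,1)\,\}.\tag{1}$$

When the two terms balance, this equals $(1+\beta+\eta+\omega(1,\beta,1))/2$. For small $\eta$, a combinatorial algorithm from [GPVX] is better. Its exponent is

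$$\max\{2,\ 1+\beta+\eta\}.\tag{2}$$

When *both* factors are monotone, di Gravina [dG] gives further improvements, and uses them to solve batch range mode in time $n^{5-\sqrt{13}+o(1)}$. Here $A$ is arbitrary.

We evaluate both old and new product bounds using $\omega\le9/4$ [O] and its rectangular extension [U].

**Dynamic range mode.** A sequence of at most $n$ colored elements, initially empty, undergoes insertions and deletions. A query asks for a most frequent color in an interval. Improving on Sandlund and Xu [SX], Gu et al. obtained $O(n^{0.6524})$ worst-case time and $O(n^{1.3262})$ space. This is still the bound quoted in recent work [Z]. In terms of $\omega$, their time exponent is $(\omega+9)/(\omega+15)$, which exceeds $0.647$ even if $\omega=2$.

### 1.2 New results

**Theorem 1.** Let $\beta,\eta,\pi\ge0$. Put $b=\max\{1,\beta\}$ and $s=\max\{0,\ \beta+\min\{1,\eta+\pi\}-b\}$. Then

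$$\mu(\beta,\eta)\le\max\{\,1+\beta+\eta-\pi,\ \ \pi+\omega(1,b,s)\,\}.$$

For $\beta\ge1$, this replaces $\omega(1,\beta,1)$ in (1) by $\omega(1,\beta,\min\{1,\eta+\pi\})$.

**Corollary 2.** For square matrices,

$$\mu(1,\eta)\le\begin{cases}2+\eta/2, & 0\le\eta\le1/3,\\[2pt] \frac16\left(11+9\eta-\sqrt{(1+3\eta)^2-3}\right), & 1/3\le\eta\le3/4.\end{cases}$$

More generally, with the bounds of [U], Theorem 1 is strictly better than both (1) and (2) whenever

$$\beta>\tfrac12\qquad\text{and}\qquad\max\{0,1-\beta\}<\eta<\tfrac23+\tfrac1{12\beta}.$$

For square matrices the exponents compare as follows.

| $\eta$ | $1/4$ | $1/3$ | $1/2$ | $2/3$ |
|---|---|---|---|---|
| best of (1) and (2) | 2.25 | 2.2917 | 2.375 | 2.4584 |
| Corollary 2 | 2.125 | 2.1667 | 2.2829 | 2.4251 |

The next result goes below what (1) would give even if $\omega=2$.

**Theorem 3.** For every $0<\beta<0.172$ and $\eta>1-\beta$, there is an $\varepsilon>0$ such that

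$$\mu(\beta,\eta)\le\frac{3+\beta+\eta}{2}-\varepsilon.$$

In particular, for such $\beta$, monotone products with entries $O(n)$ take $O(n^{2+\beta/2-\varepsilon'})$ time for some $\varepsilon'>0$. The same then holds for bounded-difference products of this shape. Theorem 3 is a comparison with (1). When $\beta$ is tiny, or $\eta$ is near or above $1+\beta$, algorithms for unstructured products (brute force, or those built on [AV, KL]) can beat both bounds.

**Theorem 4.** Let $t\in(0,1)$ satisfy $1+\omega(1-t,t,1-t)\le7t/2$. Then dynamic range mode has a deterministic data structure with worst-case time $n^{t+o(1)}$ per operation and space $n^{1+t/2+o(1)}$. One may take

$$t=\frac{3+\sqrt{22}}{13}<0.5916,$$

which gives space $O(n^{1.2958})$. One may also take $t=2\omega/(2\omega+3)$.

The second choice is below $0.6128$ already for $\omega<2.373$. So most of the gain does not depend on the recent progress in matrix multiplication.

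**What is not improved.** The exponent $(3+\omega)/2$ for $\beta=\eta=1$ is unchanged. So are the best bounds for single-source replacement paths and batch range mode.

**Ideas and credit.** Section 3 follows the plan of [CDXZ]: count solutions after hashing, then remove false positives by refining segments. We use a digit-by-digit hash, which gives a short deterministic proof in the form of a reduction.

For Theorem 1, we run this algorithm on only about $n^{\eta+\pi}$ columns and fill in the others combinatorially. This resembles the blocking used for range mode since [KMS]. Filling in is cheap because each output row changes in only a few blocks.

Theorem 3 combines the reduction with the thin matrix products of Alman and Vassilevska Williams [AV].

For Theorem 4, we replace the witness structure of [SX, GPVX] by a counting structure. Counts can be subtracted, so the dynamization methods of [BS, OvL] apply.

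## 2. Preliminaries

We use a word RAM with $O(\log n)$-bit words. All dimensions and finite entries are $n^{O(1)}$. The notation $\tilde O$ hides polylogarithmic factors. The notation $\hat O(T)$, or $Tn^{o(1)}$, means $O(Tn^\varepsilon)$ for every fixed $\varepsilon>0$.

Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix in characteristic zero. Write $\mathrm{MM}(n^a,n^b,n^c)=n^{\omega(a,b,c)}$. The function $\omega$ is symmetric, nondecreasing, homogeneous and convex [LR], and $\omega(a,b,c)\ge a+b$.

Matrices of integer polynomials of degree $O(\Delta)$ can be multiplied in time $\hat O(\Delta\cdot\mathrm{MM})$, by evaluation and interpolation modulo a large enough prime.

We use two recent results.

**Fact A** ([U, Theorem 1.1 and Corollary 1.2], building on [O]). For $a\ge b\ge c\ge0$ with $b>0$,

$$\omega(a,b,c)\le\bar\omega(a,b,c):=\begin{cases}a+b, & c\le ab/(a+b),\\ (ab+bc+ca)^2/(4abc), & \text{otherwise.}\end{cases}$$

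In particular, $\omega(1,k,1)=2$ for $k\le1/2$, and $\omega(1,k,1)\le1+k+1/(4k)$ for $k\ge1/2$.

**Fact B** ([AV, Theorem 1] with threshold $0.12$; [M, Theorem 7.4] as stated here). For every $\kappa>0$ there is a $\gamma>0$ with the following property. Let $2\le D\le n^{0.172}$, and let $X\in\mathbb Z^{n\times D}$ and $Y\in\mathbb Z^{D\times n}$ have entries of absolute value $n^{O(1)}$. Then any prescribed set of at most $n^2/D^\kappa$ entries of $XY$ can be computed deterministically in time $O(n^2/D^\gamma)$.

**Equality counting.** In the problem $\mathrm{EQ}(x,K,m;\Delta)$, we are given integer matrices $A,B,V$ of sizes $x\times K$, $K\times m$ and $x\times m$, with entries in $[0,\Delta)$. For every $(i,j)$ we must compute

$$\#\{k:\ A_{ik}+B_{kj}=V_{ij}\}.$$

Multiplying the polynomial matrices $(z^{A_{ik}})$ and $(z^{B_{kj}})$ solves this in time $\hat O(\Delta\cdot\mathrm{MM}(x,K,m))$. This is the classical encoding of Yuval and of Alon, Galil and Margalit.

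## 3. Reducing the range

**Lemma 5.** Consider an instance of $\mathrm{EQ}(x,K,m;R)$ in which $B$ and $V$ are monotone, and let $P\ge1$. It reduces deterministically to $\hat O(1)$ instances of $\mathrm{EQ}(x,K,m;\hat O(P))$, in time

$$\hat O(xKR/P+xK+Km+xm).$$

*Proof.* Assume $R\ge2$. Let $r=2^{\lceil\sqrt{\log_2n}\rceil}$, and let $q$ be a prime with $2r<q<4r$. Put

$$d=\lceil\log_rR\rceil,\qquad e=\min\{d,\lceil\log_rP\rceil\}.$$

Since $d=O(\sqrt{\log n})$, both $r$ and $2^{O(d)}$ are $\hat O(1)$. Write $a[\ell]$ for digit $\ell$ of $a$ in base $r$.

*Removing carries.* For $c\in\{0,1\}^{d+1}$ with $c_0=c_d=0$, define

$$D_\ell(i,k,j)=A_{ik}[\ell]+B_{kj}[\ell]+c_\ell-V_{ij}[\ell]-rc_{\ell+1}\qquad(0\le\ell<d).$$

By schoolbook addition, $A_{ik}+B_{kj}=V_{ij}$ holds exactly when all the $D_\ell$ vanish for some $c$, and this $c$ is then unique. Also $|D_\ell|<2r<q$. It therefore suffices to count, separately for each $c$, the triples for which all the $D_\ell$ vanish in $\mathbb F_q$. Fix $c$.

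*Hashing.* Let $Z=(D_e,\dots,D_{d-1})\in\mathbb F_q^{d-e}$. For vectors $\lambda_0,\dots,\lambda_{e-1}\in\mathbb F_q^{d-e}$, to be chosen below, put

$$H_\ell=D_\ell+\langle\lambda_\ell,Z\rangle\in\mathbb F_q\qquad(0\le\ell<e).$$

A triple *passes* if all the $H_\ell$ vanish. It is *false* if it passes and has $Z\ne0$. A triple with $Z=0$ passes exactly when all the $D_\ell$ vanish. So for each $(i,j)$ we need the number of passing triples minus the number of false ones.

The passing condition has the form $h(A_{ik})+h(B_{kj})=h'(V_{ij})$, for explicit maps $h,h'$ into $\mathbb F_q^e$. Represent coordinates in $[0,q)$, and read vectors as integers in base $2q$. A triple passes exactly when

$$h(A_{ik})+h(B_{kj})=h'(V_{ij})+qu$$

over the integers for one $u\in\{0,1\}^e$. Hence $2^e$ instances of EQ count the passing triples. Their entries are below $(2q)^e\le8^drP=\hat O(P)$.

*Choosing the hash and listing the false triples.* If $e=d$, there are no false triples. So suppose $e<d$, which gives $r^e\ge P$.

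A *level-$\ell$ segment* is a triple $(i,k,J)$, where $J$ is a maximal interval of columns on which both $\lfloor B_{kj}/r^\ell\rfloor$ and $\lfloor V_{ij}/r^\ell\rfloor$ are constant. The values $D_\ell,\dots,D_{d-1}$ are constant on such a segment. Monotonicity gives two bounds:

- There are at most $2xKr^{d-e}=\hat O(xKR/P)$ segments of level $e$.
- A segment of level $\ell+1$ splits into at most $2r$ segments of level $\ell$, which we call its children.

Each segment is found by binary search in $\tilde O(1)$ time.

Let $\mathcal S_e$ be the set of level-$e$ segments with $Z\ne0$. For $\ell=e-1,\dots,0$, do the following. List the children of the segments in $\mathcal S_{\ell+1}$. Choose $\lambda_\ell$ so that at most a $1/q$ fraction of these children have $H_\ell=0$. Let $\mathcal S_\ell$ consist of those children.

Such a $\lambda_\ell$ exists. Every child has $Z\ne0$, so a uniformly random $\lambda_\ell$ gives it $H_\ell=0$ with probability exactly $1/q$.

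We find $\lambda_\ell$ by conditional expectations, fixing one coordinate at a time and trying all $q$ values. A child's conditional probability is $1/q$ if its $Z$ is nonzero in some unfixed coordinate. Otherwise it is $0$ or $1$, and can be evaluated directly. This takes $\hat O(1)$ time per child.

We have $|\mathcal S_\ell|\le(2r/q)|\mathcal S_{\ell+1}|\le|\mathcal S_{\ell+1}|$. So all levels together take time $\hat O(xKR/P)$.

By induction, the segments of $\mathcal S_\ell$ partition the triples with $Z\ne0$ and $H_\ell=\dots=H_{e-1}=0$. Thus $\mathcal S_0$ partitions the false triples. One difference array per row $i$ now counts the false triples at every $(i,j)$, in total time $O(|\mathcal S_0|+xm)$. ∎

## 4. Skipping columns

**Proposition 6.** Let $A$ be an $x\times K$ matrix over $\mathbb Z\cup\{\infty\}$. Let $B$ be a monotone $K\times y$ matrix whose rows have range at most $N$, where $N\ge1$. Let $P\ge1$ be an integer. Then $A\star B$ can be computed deterministically in time

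$$\hat O(xKN/P+xK+Ky+xy),$$

plus the time for $\hat O(1)$ instances of $\mathrm{EQ}(x,K,m;\hat O(P))$ with $m\le\min\{y,\,2NP+2\}$.

In particular, the total time is

$$\hat O\big(Ky+xy+xKN/P+P\cdot\mathrm{MM}(x,K,\min\{y,NP\})\big).\tag{3}$$

*Proof.*

*Step 1: normalize.* Subtract $B_{k1}$ from row $k$ of $B$, and add it to column $k$ of $A$. Now $B$ has entries in $[0,N]$.

A row of $A$ with no finite entry gives an infinite output row, and we discard it. From every other row of $A$ subtract its minimum, to be added back at the end. Now every entry of $C=A\star B$ lies in $[0,N]$. Replacing every entry of $A$ above $N$ by $N$ therefore does not change $C$.

So $A$, $B$ and $C$ all have entries in $[0,N]$. The matrix $C$ is monotone, because each of its rows is a minimum of nondecreasing sequences.

*Step 2: choose columns.* A *step* is a pair $(k,j)$ with $B_{kj}\ne B_{k,j-1}$. There are at most $KN$ steps, and we list them by column.

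From left to right, partition the columns greedily into maximal blocks $[u,v]$ having at most $K/P$ steps $(k,j)$ with $u<j\le v$. Every block except the last has more than $K/P$ steps in $(u,v+1]$, and these intervals are disjoint. So there are at most $NP+1$ blocks.

Let $B'$ consist of the first and last columns of all blocks. It is monotone and has $m\le\min\{y,2NP+2\}$ columns.

*Step 3: compute $A\star B'$.* Let $C^{(h)}=\lfloor A/2^h\rfloor\star\lfloor B'/2^h\rfloor$. This matrix is monotone, and it is zero once $2^h>N$. Entrywise,

$$C^{(h)}-2C^{(h+1)}\in\{0,1,2\}.$$

Given $C^{(h+1)}$, apply Lemma 5 to $\lfloor A/2^h\rfloor$ and $\lfloor B'/2^h\rfloor$ with $R=2N+3$. Use each of the three monotone targets $2C^{(h+1)}+c$, for $c\in\{0,1,2\}$. At each entry, the smallest target with a positive count equals $C^{(h)}$. After $O(\log n)$ rounds we know $C$ at both ends of every block.

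*Step 4: fill the blocks.* We claim that

$$C_{i,j-1}=\min\Big\{C_{ij},\ \min_{k:\ (k,j)\text{ is a step}}(A_{ik}+B_{k,j-1})\Big\}.\tag{4}$$

Every term on the right is at least $C_{i,j-1}$. Conversely, let $k$ attain $C_{i,j-1}$. If $(k,j)$ is a step, this value appears on the right. If it is not, then $C_{ij}\le A_{ik}+B_{kj}=C_{i,j-1}$. This proves (4).

Now fix a row $i$ and a block $[u,v]$. If $C_{iu}=C_{iv}$, the row is constant on the block, and we copy this value. Otherwise we apply (4) for $j=v,v-1,\dots,u+1$, in time $O(v-u+K/P)$.

Row $i$ of $C$ is nondecreasing, with integer values in $[0,N]$. So the second case occurs in at most $N$ blocks of each row. Step 4 therefore takes time $O(xy+xNK/P)$. ∎

**From total range to row ranges.** Suppose $B$ is $n^\beta\times n$ with total range $O(n^{\beta+\eta})$. Let $N_h=2^h\lceil n^\eta\rceil$. Put each row into class $h$, where $h\ge0$ is the least index for which its range is at most $N_h$.

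There are $O(\log n)$ nonempty classes. Class $h$ has $K_h=O(n^\beta/2^h)$ rows, so

$$K_hN_h=O(n^{\beta+\eta}).\tag{5}$$

We apply Proposition 6 to each class, with the corresponding columns of $A$, and take the entrywise minimum of the results.

### Proof of Theorem 1

Take $P=\lceil n^\pi\rceil$. For a nonempty class, write $2^h=\Theta(n^\xi)$ with $0\le\xi\le\beta$. By (3) and (5), this class costs

$$\hat O\big(n^{1+b}+n^{1+\beta+\eta-\pi}+n^{\pi+\omega(1,u,v)}\big),\qquad u=\beta-\xi,\quad v=\min\{1,\eta+\pi+\xi\}.$$

We have $u,v\le b$ and $0\le s\le b$. Moreover,

$$u+v\le\beta+\min\{1,\eta+\pi\}\le b+s.$$

Increase $u$ and $v$, keeping both at most $b$, until $u+v=b+s$. The resulting point lies on the segment from $(b,s)$ to $(s,b)$. Monotonicity, convexity and symmetry of $\omega$ then give $\omega(1,u,v)\le\omega(1,b,s)$.

Finally, $\omega(1,b,s)\ge1+b$, so the term $n^{1+b}$ is absorbed. ∎

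### Proof of Corollary 2

First let $\beta=1$. For $\eta\le1/3$, take $\pi=\eta/2$. Then $s=3\eta/2\le1/2$, so both terms in Theorem 1 equal $2+\eta/2$.

For $1/3\le\eta\le3/4$, put

$$s=\tfrac16\Big(1+3\eta+\sqrt{(1+3\eta)^2-3}\Big)\in[\tfrac12,1].$$

This satisfies $3s+1/(4s)=1+3\eta$. Take $\pi=s-\eta=(1-1/(4s))/3>0$. By Fact A, both terms are at most $2+2\eta-s$, which is the stated bound.

For the general claim, note that $\bar\omega(b,1,s)$ is continuous in $s$. It equals $1+b$ up to $s=b/(1+b)$, and is strictly increasing afterwards. Bound (1) uses the value $s_0=\min\{1,\beta\}$, which exceeds $b/(1+b)$ because $\beta>1/2$. There are two cases.

*Case $\eta>1/(4\beta)$.* Bound (1) is better than (2), and its terms balance at $\pi_0=(\eta-1/(4\beta))/2$. The hypothesis $\eta<\frac23+\frac1{12\beta}$ says exactly that $\eta+\pi_0<1$. So at $\pi=\pi_0$ we have $s<s_0$, and our second term is strictly below (1). Increasing $\pi$ slightly makes both terms strictly smaller than (1).

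*Case $\eta\le1/(4\beta)$.* The better old bound is $1+\beta+\eta$, which exceeds $1+b$ by hypothesis. For small $\pi>0$ we have $s\le\eta+\pi<1/2\le b/(1+b)$. Our two terms are then $1+\beta+\eta-\pi$ and $1+b+\pi$, and both are smaller. ∎

## 5. Thin matrices

The polynomial-matrix algorithm for EQ computes all coefficients of each output polynomial, although only one is needed. Fact B lets us avoid part of this work.

**Lemma 7.** Let $\beta,\sigma>0$ with $\beta+\sigma<0.172$. There is a $\delta\in(0,\sigma]$ such that $\mathrm{EQ}(n,K,m;\Delta)$ can be solved deterministically in time $\tilde O(\Delta n^{2-\delta})$, whenever $K\le\lceil n^\beta\rceil$, $m\le n$ and $n^\sigma\le\Delta\le n^{O(1)}$.

*Proof.* Put $\Delta_1=\lceil n^\sigma\rceil$ and $\Delta_2=\lceil\Delta/\Delta_1\rceil$. Write each entry as $a=a'+\Delta_1a''$ with $0\le a'<\Delta_1$. Then $a+b=v$ holds exactly when, for one $c\in\{0,1\}$,

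$$a'+b'=v'+c\Delta_1\qquad\text{and}\qquad a''+b''=v''-c.$$

Define polynomial matrices whose inner index is a pair $(k,w)$ with $0\le w<\Delta_1$. For $0\le u<2\Delta_1$, set

$$X[i,(k,w)]=\mathbf 1[A'_{ik}=w]\,z^{A''_{ik}},\qquad Y_u[(k,w),j]=\mathbf 1[B'_{kj}=u-w]\,z^{B''_{kj}}.$$

The answer at $(i,j)$ is the sum, over $c\in\{0,1\}$, of the coefficient of $z^{V''_{ij}-c}$ in $(XY_u)_{ij}$, where $u=V'_{ij}+c\Delta_1$.

So at most $2n^2$ entries are wanted among the $2\Delta_1$ products $XY_u$. Split them into $O(\Delta_1)$ groups, each belonging to a single $u$ and having size at most $n^2/\Delta_1$.

Pad the matrices with zeros to outer dimension $n$ and inner dimension $D=\lceil n^\beta\rceil\Delta_1$. For large $n$ we have $D\le n^{0.172}$ and $n^2/\Delta_1\le n^2/D^\sigma$. Thus Fact B applies to each group with $\kappa=\sigma$. Let $\gamma$ be the constant it provides.

Choose a prime greater than $\max\{K,2\Delta_2\}$ and at most twice that value. Evaluate the matrices at $2\Delta_2$ distinct points modulo this prime. For each point and each group, apply Fact B to the integer representatives. This makes $O(\Delta)$ calls. Each costs $O(n^{2-\gamma\beta})$, plus $\tilde O(nD)$ to form its input.

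Finally, interpolate the wanted entries, in total time $\tilde O(n^2\Delta_2)=\tilde O(\Delta n^{2-\sigma})$. Their coefficients lie in $[0,K]$, so they are recovered exactly. Take $\delta=\min\{\gamma\beta,\sigma\}$. ∎

### Proof of Theorem 3

Let $\pi_0=(\beta+\eta-1)/2>0$. Choose $0<\sigma\le\pi_0$ with $\beta+\sigma<0.172$, and take $\delta$ from Lemma 7.

Apply Proposition 6 to each row class with $P=\lceil n^{\pi_0+\delta/2}\rceil$, and solve the EQ instances by Lemma 7. By (5), the total time is

$$\hat O\big(n^2+n^{1+\beta+\eta}/P+Pn^{2-\delta}\big)=\hat O\big(n^{2+\pi_0-\delta/2}\big).$$

Since $2+\pi_0=(3+\beta+\eta)/2$, the theorem follows. ∎

## 6. Dynamic range mode

Fix $t$ as in Theorem 4, and put $U=\lceil n^t\rceil$. Since $\omega(1-t,t,1-t)\ge1$, the hypothesis implies $t\ge4/7$. We will use

$$n^2\le U^{7/2},\qquad n/U\le U,\qquad\mathrm{MM}(n/U,\,U,\,n/U)=O(U^{7/2}/n).\tag{6}$$

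A *profile* is a finite subset of a totally ordered universe in which comparisons take $\tilde O(1)$ time. It will represent the occurrences of one color at one moment.

### 6.1 Static threshold counting

**Lemma 8.** Let $S_1,\dots,S_K$ be profiles of size at most $f$, where $f=O(U)$ and $Kf=O(n)$. In deterministic time $\hat O(KU)$ and space $\hat O(Kf\sqrt U)$, we can build a structure that, given $l\le r$ and an integer $v$, returns

$$\#\{k:\ |S_k\cap[l,r]|\ge v\}$$

in time $\tilde O(U)$.

*Proof.* If $K\le U$, store the sorted profiles and answer by binary search in each. Assume from now on that $K>U$.

*Reduction to a grid.* Sort the multiset union of the profiles, breaking ties arbitrarily, and record the owner of each element. Let $c_k(i)$ be the number of elements owned by $S_k$ among the first $i$. Put

$$a_k(i)=f-c_k(i),\qquad b_k(j)=c_k(j).$$

These are monotone functions with values in $[0,f]$, and each can be evaluated by binary search.

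Given a query, let $i$ be the number of elements less than $l$, and let $j$ be the number of elements at most $r$. We must count the $k$ with

$$a_k(i)+b_k(j)\ge w,\qquad\text{where }w=v+f.$$

Round $i$ and $j$ down to multiples of $U$. This changes the sum only for the owners of the fewer than $2U$ skipped elements. We correct their contributions individually, in time $\tilde O(U)$. So it suffices to handle *grid pairs* $(i,j)$, in which both indices are among the $m=O(n/U)$ multiples of $U$.

*Coarse values.* Put $L=\lceil f/\sqrt U\rceil$, and define

$$G_k(i,j)=\lfloor a_k(i)/L\rfloor+\lfloor b_k(j)/L\rfloor,\qquad F_k(i,j)=(a_k(i)\bmod L)+(b_k(j)\bmod L).$$

Then $a_k(i)+b_k(j)=LG_k+F_k$, with $0\le G_k\le2\sqrt U$ and $0\le F_k\le2L-2$.

By monotonicity, for each $k$ the $(i,j)$-plane splits into $O(\min\{f^2,U\})$ rectangles on which $G_k$ is constant. For each $g$, store all rectangles of value $g$ in a standard rectangle-stabbing structure. Building these structures takes $\tilde O(K\min\{f^2,U\})$ time and space. Given $(i,j,g)$, we can then count the $k$ with $G_k(i,j)=g$ in $\tilde O(1)$ time, and list them in $\tilde O(1)$ time each.

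If $f\le\sqrt U$, then $L=1$ and $F_k=0$. In that case $O(\sqrt U)$ counts answer a query, and we are done. Assume from now on that $f>\sqrt U$, so that $L\le2f/\sqrt U$.

*Choosing moduli.* A *task* is a triple $(i,j,g)$, where $(i,j)$ is a grid pair and $0\le g\le2\sqrt U$. A prime $p$ is *good* for this task if

$$\#\{k:\ G_k(i,j)\equiv g\pmod p,\ \ G_k(i,j)\ne g\}\le U.\tag{7}$$

Let $\lambda=\lceil\log_2(2\sqrt U)\rceil$, and let $\mathcal P$ be the set of the first $2\lambda\lceil K/U\rceil$ primes. Each of them is $\tilde O(K/U)$.

A nonzero difference $G_k-g$ has at most $\lambda$ prime factors. So the left side of (7), summed over $p\in\mathcal P$, is at most $\lambda K$. It follows that at least half of $\mathcal P$ is good for any given task.

By averaging, for any set of tasks some prime is good for at least half of them. Greedy selection therefore gives $O(\log n)$ primes such that every task has a good prime among them. We record one for each task.

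To carry out the selection, compute the histogram of the values $G_k$ at every grid pair. For one prime and one grid pair, folding the histogram modulo $p$ evaluates (7) for all $g$ in time $\tilde O(\sqrt U)$. By (6), the total time is

$$\tilde O\big((K/U)\,m^2\sqrt U\big)=\tilde O\big(Kn^2/U^{5/2}\big)=\tilde O(KU).$$

*Fine tables.* For each selected prime $p$ and each grid pair, compute the table

$$T_p(i,j,\rho,\varphi)=\#\{k:\ G_k(i,j)\equiv\rho\pmod p,\ \ F_k(i,j)=\varphi\}.$$

To do so, multiply the $m\times K$ and $K\times m$ polynomial matrices with entries

$$y^{\lfloor a_k(i)/L\rfloor\bmod p}\,z^{a_k(i)\bmod L}\qquad\text{and}\qquad y^{\lfloor b_k(j)/L\rfloor\bmod p}\,z^{b_k(j)\bmod L},$$

and then reduce the exponents of $y$ modulo $p$. Substituting $y=z^{2L}$ makes this a univariate product of degree

$$O(pL)=\tilde O(Kf/U^{3/2})=\tilde O(n/U^{3/2}).$$

Split the inner dimension into $\lceil K/U\rceil$ parts. By (6), the time is

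$$\hat O\Big(\frac n{U^{3/2}}\cdot\frac KU\cdot\frac{U^{7/2}}n\Big)=\hat O(KU).$$

The space is bounded by the construction time, and $KU\le Kf\sqrt U$ because $f>\sqrt U$.

*Answering a grid query.* Let $g_0=\lceil w/L\rceil$. Every $k$ with $G_k\ge g_0$ qualifies, and we count these with $O(\sqrt U)$ stabbing queries. No $k$ with $G_k\le g_0-3$ qualifies, since its sum is at most $L(g_0-1)-2<w$.

It remains to handle each $g\in\{g_0-1,g_0-2\}\cap[0,2\sqrt U]$. Take the good prime $p$ recorded for $(i,j,g)$, and compute

$$\sum_{\varphi\ge w-Lg}T_p(i,j,\ g\bmod p,\ \varphi).$$

This counts the qualifying $k$ with $G_k=g$, together with some $k$ that have $G_k\equiv g\pmod p$ but $G_k\ne g$.

List all $k$ of the latter kind, by querying the stabbing structures for every $g'\equiv g\pmod p$ with $g'\ne g$. By (7), there are at most $U$ of them. Subtract those with $F_k\ge w-Lg$.

The total query time is $\tilde O(L+\sqrt U+U)=\tilde O(U)$. ∎

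### 6.2 Making the counts dynamic

The next lemma uses the logarithmic method and global rebuilding [BS, OvL]. We include the details.

**Lemma 9.** Let $f=O(U)$ and $f\le2n$. We can maintain a collection of at most $2n/f$ profiles of size at most $f$, each with an $O(\log n)$-bit label, under insertions and deletions of profiles. A query gives $l,r,v$ and a bit string $\tau$. It returns the number of profiles $S$ whose label starts with $\tau$ and which have $|S\cap[l,r]|\ge v$.

Every operation takes deterministic worst-case time $\hat O(U)$, and the space is $\hat O(n\sqrt U)$.

*Proof.* Put $K_0=\lceil2n/f\rceil$. Suppose first that there are at most $3K_0$ updates in total, so that Lemma 8 applies to any subset of the profiles involved.

*Insertions only, without labels.* Number the profiles in order of arrival. Whenever an aligned block of $2^\ell$ profiles is complete, build its static structure during the next $2^\ell$ insertions. Blocks of size one are built immediately. This costs $\hat O(U)$ per insertion at each of $O(\log n)$ levels.

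After $K$ insertions, put $e_0=K$, and for $\ell\ge1$ put

$$e_\ell=\max\{0,\ 2^\ell(\lfloor K/2^\ell\rfloor-1)\}.$$

This sequence is nonincreasing and reaches zero after $O(\log n)$ terms. Each interval $(e_{\ell+1},e_\ell]$ is a union of at most three finished blocks of size $2^\ell$. So a query is a sum of $O(\log n)$ static queries.

*Deletions and labels.* Keep one insertion-only structure for inserted profiles and another for deleted profiles, and subtract their answers. Keep such a pair at every nonempty node of the binary trie of labels. An update touches $O(\log n)$ nodes.

Each profile occurs in $O(\log^2n)$ static structures. So the space is $\hat O(K_0f\sqrt U)=\hat O(n\sqrt U)$.

*Arbitrarily many updates.* Work in phases of $K_0$ updates. At the start of a phase, create a fresh empty structure, and treat the linked list of live profiles as a queue.

Apply each update to the current structure. Apply it to the fresh structure too, unless it deletes a profile that is still in the queue. In that case, just remove the profile from the queue. After each update, move one queued profile, if any remains, into the fresh structure.

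At the end of the phase the queue is empty, so the fresh structure represents exactly the live profiles. It becomes the current structure, and the old one is dismantled gradually during the next phase. Each structure receives at most $3K_0$ updates in its lifetime. ∎

### 6.3 Proof of Theorem 4

*The order.* Store the elements of the sequence in a balanced tree. It converts positions to elements, and compares two elements, in $\tilde O(1)$ time.

A deleted element stays in the tree, marked as deleted, as long as a stored profile refers to it. We track this with reference counts, and there are $\tilde O(n)$ such elements. The relative order of two elements never changes, so old static structures remain valid.

We also keep a balanced tree of the live occurrences of each color. We may assume that colors are $O(\log n)$-bit strings.

*Frequency classes.* Let $f_{\max}$ be the least power of two that is at least $n/U$. By (6), $f_{\max}=O(U)$. Call a color *heavy* if it has more than $f_{\max}$ occurrences. There are fewer than $U$ heavy colors, and we keep a list of them.

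For each power of two $f\le f_{\max}$, at most $2n/f$ colors have a number of occurrences in $(f/2,f]$. Store their profiles in the structure of Lemma 9, labeled by color.

*Updates.* An update affects one color. Delete its old profile if it had one. Insert a copy of its new profile, unless the color is now heavy or absent. This takes $\hat O(U)$ time.

*Queries.* Count each heavy color in the query interval directly, in total time $\tilde O(U)$.

For each class $f$, find by binary search the largest $v\ge1$ for which the count with the empty prefix is positive, if there is one. Then extend the prefix one bit at a time, always keeping the count for this $v$ positive. This identifies a most frequent color of the class, using $O(\log n)$ queries.

Return the best color found among the heavy colors and all the classes.

There are $O(\log n)$ classes. So every operation takes worst-case time $\hat O(U)$, and the space is $\hat O(n\sqrt U)$.

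*The values of $t$.* For $t\ge1/2$, Fact A and homogeneity give

$$\omega(1-t,t,1-t)\le1+\frac{(1-t)^2}{4t}.$$

The hypothesis of the theorem therefore holds when $13t^2-6t-1\ge0$, and in particular at $t=(3+\sqrt{22})/13$.

Alternatively, splitting into square products gives $\omega(1-t,t,1-t)\le2t-1+(1-t)\omega$. With this bound, the hypothesis holds at $t=2\omega/(2\omega+3)$. ∎
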